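\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Confined run-and-tumble and Fokker--Planck models in curved containers: curvature laws for the steady state and reversal of the ratchet current}
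\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Swimming micro-organisms gather at walls, circulate in non-circular chambers and turn asymmetric gears. The confined run-and-tumble model (CRTM) and the confined Fokker--Planck model (CFPM) describe such populations, but their analysis has mostly been limited to flat or radially symmetric walls. We study both models in an arbitrary smooth bounded domain of $\R^d$, $d\ge2$. We show that the steady state is unique and exponentially attracting, and we expand it to second order in the persistence length. The wall pressure and the aggregated mass have first corrections proportional to the mean curvature $H$. At the next order a current proportional to $\nabla H$ flows along the wall and returns through the bulk as the gradient of a harmonic function. A single constant $\Lambda$ determines this current, the non-uniformity of the bulk density, and the force and torque on every obstacle. In every dimension we prove that $\Lambda>0$ for uniform tumbles, while $\Lambda<0$ for rotational diffusion and for a family of forward peaked tumbles. Hence two populations with the same diffusion limit circulate in opposite directions and exert torques of opposite signs on the same gear. For these models, the ball is the only container with connected boundary that carries no current at small persistence length.
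\end{abstract}

\section{Introduction}

Many micro-organisms swim at a nearly constant speed and change direction at random, either by sudden tumbles or by rotational diffusion. A cell that meets a wall keeps its orientation for some time, so the population accumulates there \cite{Rothschild}. The shape of the wall matters. Microalgae are found more often near its strongly curved parts \cite{Ostapenko}. They form steady flux loops when the curvature varies along the wall, and none in a circular chamber \cite{Cammann}. A bath of bacteria turns an asymmetric gear \cite{DiLeonardo,Sokolov}.

The simplest model for a container $\Omega$, with boundary $\Gamma$ and outer normal $\nu$, is the following. The orientation $U_t$ of a cell is a Markov process on the unit sphere with correlation time $\eps$, and the wall cancels the outward part of the velocity:
\begin{equation}\label{micro}
\dot X_t=U_t-\big(U_t\cdot\nu(X_t)\big)_+\,\nu(X_t)\,\mathbf 1_{\{X_t\in\Gamma\}}.
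\end{equation}
The speed is one, so $\eps$ is also the persistence length. The law of $(X_t,U_t)$ has a part in the bulk and a part on the wall. Between parallel plates, the coupled equations for these parts were studied by Fu, Perthame and Tang \cite{FPT} for rotational diffusion (the CFPM), and by Fu, Liang, Perthame and Tang \cite{FLPT} for tumbles (the CRTM). The latter paper obtains the CFPM as the limit of frequent, forward peaked tumbles, and names complex geometries as the next problem. Fu, Liu, Perthame and Tang \cite{FLiuPT} have since formulated and simulated the CFPM in discs and annuli. Bulk--wall systems have also been derived from models with small translational diffusion \cite{BJPR,BDJP,AOY}.

Most of what is known about the effect of the shape comes from physics. For large $\eps$, Fily, Baskaran and Hagan \cite{FBH,FBH2} predicted a wall density proportional to the Gauss curvature of a convex container. For small $\eps$, a correction of the pressure that is linear in the curvature was found by simulations and moment closures \cite{SL,DS}. A spherical obstacle is treated in \cite{APvW}. Asymmetric walls and bodies are known to act as sources of currents and of long-range, harmonic variations of the density \cite{Nikola,Baek,WHB,BenDor}. The work closest to ours is that of Yan and Brady \cite{YB}, who use a model with translational diffusion, truncated at the first angular moment. For a body of arbitrary shape they find a pressure correction proportional to the mean curvature. They observe that it gives no net force, so that the ratchet effect belongs to the next order, which they examine numerically. To our knowledge, even the first order law has not been proved for \eqref{micro}, and the next order has not been derived.

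We determine both orders, in any smooth container and without a closure. Let $H$ be the sum of the principal curvatures of $\Gamma$, and let $h$ solve
\begin{equation}\label{hdef}
\Delta h=0\ \text{ in }\Omega,\qquad \pt_\nu h=-\Delta_\Gamma H\ \text{ on }\Gamma,\qquad \int_\Omega h=0 .
\end{equation}
Theorem \ref{thm:main} states that, in the sense of distributions, the steady state has
\begin{align*}
\text{bulk density}&=\bar\rho_\eps\,\big(1+\eps^2\Lambda h\big)+o(\eps^2),\\
\text{wall pressure}&=\frac{\eps\bar\rho_\eps}{d}\Big(1+\eps aH+\eps^2\big[\Lambda(h-H^2)+q\cR\big]\Big)+o(\eps^3),\\
\text{current}&=\frac{\eps^3\bar\rho_\eps}{d}\,\Lambda\,\big(\nabla_\Gamma H\,\delta_\Gamma-\nabla h\,\mathbf 1_\Omega\big)+o(\eps^3).
\end{align*}
It also gives the mass aggregated at the wall, with its curvature correction. Here $\bar\rho_\eps$ is an explicit normalization, $\cR$ is the scalar curvature of $\Gamma$, and the constants $a,q,\Lambda$ depend only on the law of reorientation.

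The direction of the current is fixed by the sign of $\Lambda$. Theorem \ref{thm:sign} shows that $\Lambda>0$ for uniform tumbles and $\Lambda<0$ for rotational diffusion, in every dimension. These two dynamics have the same velocity autocorrelation and the same diffusion limit, and at large scales they are often treated as equivalent \cite{CT}. Their ratchet effects at a hard wall are nevertheless opposite. We have not seen this reversal predicted before.

A direct expansion of the density is difficult, because the density is singular at grazing orientations even for a flat wall \cite{TLNV}. For neutron transport, grazing singularities are known to invalidate the classical expansion in curved domains \cite{WuGuo}. We therefore expand only test functions. For the wall law \eqref{micro}, the boundary layer of a test function is a \emph{primitive} of a solution of the Milne problem \cite{BLP,BSS}. It is Lipschitz continuous, which is enough to reach the order of the current. The remaining coefficient is then computed by commuting the transport operator with the Laplacian of the sphere.

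Section \ref{sec:model} sets up the models, and Section \ref{sec:conv} proves convergence to the steady state. Section \ref{sec:flat} treats the flat wall. The expansion is proved in Section \ref{sec:limit}. The sign of $\Lambda$ and its consequences are the subject of Section \ref{sec:sign}. Section \ref{sec:concl} concludes, and the Appendix gives an explicit gear.

\section{The confined models in a general container}\label{sec:model}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with $C^\infty$ boundary $\Gamma$. It need not be convex, and $\Gamma$ may have several components, so obstacles are allowed. Fix $\delta\in C^\infty(\Ob)$, positive in $\Omega$ and equal to the distance to $\Gamma$ near $\Gamma$. Near $\Gamma$, let $x'$ be the point of $\Gamma$ closest to $x$, and put
\[
\nu=-\nabla\delta,\qquad S=\nabla\nu,\qquad H=\operatorname{tr}S,\qquad \cR=H^2-|S|^2 .
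\]
Thus $H>0$ for a ball. On the unit sphere $\Sp\subset\R^d$, $\mathrm du$ is the uniform \emph{probability} measure, and $\nabla_u,\Delta_u$ are the gradient and the Laplacian. We write $\mu=u\cdot\nu$ and $u_\tau=u-\mu\nu$. The value of a measure or distribution $\rho$ on a test function $F$ is written $\rho(F)$.

\paragraph{Reorientation.} The process $U_t$ has generator $\eps^{-1}Q$, in the bulk and on the wall.

\begin{assumption}\label{ass}
The operator $Q$ is of one of the following types.
\begin{itemize}
\item[(T)] \emph{Tumbles (CRTM).} $Q=k(K-I)$, where $Kf(u)=\int K(u\cdot u')f(u')\dd u'$ has a non-negative kernel, $K1=1$, and $K$ is bounded from $L^\infty(\Sp)$ to $C^1(\Sp)$. The rate is $k=1/(1-\alpha)$, where $\alpha=\int K(u\cdot u')\,u\cdot u'\dd u'$ is the mean cosine of the tumbling angle.
\item[(D)] \emph{Rotational diffusion (CFPM).} $Q=\Delta_u/(d-1)$.
\end{itemize}
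\end{assumption}

Every Lipschitz kernel has the smoothing property required in (T). The kernel of $K^2$ dominates a continuous, rotation invariant kernel that is positive on the diagonal (replace $K$ by $\min(K,1)$). Since $\Sp$ is connected,
\begin{equation}\label{Kn}
\text{some power of $K$ has a kernel bounded below by a positive constant.}
\end{equation}
In both cases $Q$ is symmetric and commutes with $O(d)$. It acts on spherical harmonics of degree $n$ as multiplication by $-\lambda_n$, with $\lambda_n>0$ for $n\ge1$. The normalizations are chosen so that $\lambda_1=1$, that is, $Qu=-u$.

\paragraph{Boundary conditions.} Given a measurable path $U$ in $\Sp$ and $X_0\in\Ob$, there is a unique Lipschitz path $X$ in $\Ob$ such that $\dot X=U-\ell\,\nu(X)$ a.e., with $\ell\ge0$ and $\ell=0$ when $X\notin\Gamma$. This is the classical existence theorem for the Skorokhod problem, or sweeping process, in a smooth domain \cite{LS,ET}. On the set $\{t:X_t\in\Gamma\}$ the derivative of $\delta(X_t)$ vanishes a.e. Hence $\ell=U\cdot\nu\ge0$ there, which is \eqref{micro}. Moreover $(x-\tilde x)\cdot\nu(x)\ge-C|x-\tilde x|^2$ for $x\in\Gamma$ and $\tilde x\in\Ob$. Gronwall's lemma then gives, for two solutions,
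\begin{equation}\label{stab}
|X_t-\tilde X_t|\le e^{Ct}\Big(|X_0-\tilde X_0|+\int_0^t|U-\tilde U|\Big).
\end{equation}

By the solution $n(t)$ of the confined model we mean the law of the Markov process $(X_t,U_t)$. Let $n_\Gamma$ be its restriction to $\Gamma\times\Sp$. Dynkin's formula gives
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\int\psi\dd n=\int\cL\psi\dd n-\int\mu\,\pt_\nu\psi\dd n_\Gamma,\qquad \cL=u\cdot\nabla_x+\eps^{-1}Q,
\end{equation}
for $\psi$ of class $C^1$ in case (T) and $C^2$ in case (D). The choice $\psi=1$ is conservation of mass. Between parallel plates, \eqref{weak} is the weak form of the systems of \cite{FLPT,FPT}, including their exchange conditions, when the law of reorientation is isotropic and the same everywhere.

\paragraph{Density, pressure and current.} Let $m_\eps$ be a steady state of mass one. Its restriction $m_{\eps,\Gamma}$ to the wall is carried by $\{\mu\ge0\}$. We define
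\[
P_\eps=\frac d\eps\,\mu\,m_{\eps,\Gamma},
\]
and denote by $\rho_\eps$ and $p_\eps$ the $x$-marginals of $m_\eps$ and $P_\eps$. For a vector field $B$ on $\Ob$ we put
\[
j_\eps(B)=\frac d\eps\int u\cdot B\dd m_\eps-p_\eps(B\cdot\nu).
\]
Thus $\frac\eps dp_\eps$ is the pressure on the wall, and $\frac\eps dj_\eps(B)=\E[B(X)\cdot\dot X]$ is the particle current. The factor $\eps/d$ is the bulk diffusivity. The stationary form of \eqref{weak} is
\begin{equation}\label{stat}
\frac d\eps\int\cL\psi\dd m_\eps=\int\pt_\nu\psi\dd P_\eps .
\end{equation}
In particular $j_\eps(\nabla\varphi)=0$ for all $\varphi\in C^\infty(\Ob)$.

\section{Convergence to steady state}\label{sec:conv}

In this section $\eps$ is fixed, and we use Doeblin's method. Two probability measures \emph{overlap by $c$} if they dominate a common measure of mass $c$. Let $(Z_t,U_t)$ be the free process, with $\dot Z=U$ in $\R^d$.

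\begin{lemma}\label{lem:free}
\emph{(a)} Let $T,\eta>0$, $u_*\in\Sp$, and let $v:[0,T]\to\Sp$ be piecewise constant. The probability that $\int_0^T|U-v|<\eta$ and $|U_T-u_*|<\eta$ has a positive lower bound independent of $U_0$.

\emph{(b)} For each $t>0$ there are $r,c>0$ such that any two laws of $(Z_t,U_t)$ with starting points at distance at most $r$ overlap by $c$.
\end{lemma}

\begin{proof}
(a) In case (T), by \eqref{Kn}, a fixed number of quick tumbles brings $U$ close to any given direction with positive probability. With positive probability $U$ then stays there for any given time. In case (D), positivity follows from the support theorem \cite{SV}. If $R$ is a rotation, $RU_t$ is the process started from $RU_0$. The probability is therefore lower semicontinuous in $U_0$, and compactness gives a uniform bound.

(b) The law of $(Z_t,U_t)$ has a non-zero absolutely continuous part. In case (D) this follows from H\"ormander's theorem \cite{Hormander}, because the iterated brackets of $u\cdot\nabla_x$ with the rotation fields of $\Sp$ span $\R^d$. In case (T), consider the event of exactly three tumbles. The new directions $(u_1,u_2,u_3)$ have a joint density. For fixed tumbling times and fixed $u_3$, the map $(u_1,u_2)\mapsto Z_t$ is a submersion unless $u_1=\pm u_2$. This proves the claim.

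Two laws with close starting points differ by a rigid motion close to the identity, and rigid motions act continuously on $L^1(\R^d\times\Sp)$. This gives (b).
\end{proof}

\begin{theorem}[Long time convergence]\label{thm:conv}
For every $\eps>0$ there is a unique steady state $m_\eps$ of mass one. There are $C_\eps,\gamma_\eps>0$ such that, for every initial probability measure,
\[
\|n(t)-m_\eps\|_{TV}\le C_\eps e^{-\gamma_\eps t}.
\]
In case (T), the map $\eps\mapsto m_\eps$ is real analytic on $(0,\infty)$ for the total variation norm.
\end{theorem}

\begin{proof}
Fix $x_0\in\Omega$, $u_*\in\Sp$ and $0<t_1<\frac12\operatorname{dist}(x_0,\Gamma)$. A cell starting near $x_0$ does not meet the wall before time $t_1$. By Lemma \ref{lem:free}(b), there is an open neighbourhood $\mathcal U$ of $(x_0,u_*)$ such that any two laws at time $t_1$ started in $\mathcal U$ overlap by a fixed amount.

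For $T$ large, every $x\in\Ob$ is joined to $x_0$ by a polygonal path in $\Ob$ of length exactly $T$. Such a path solves \eqref{micro}. By \eqref{stab} and Lemma \ref{lem:free}(a), the process is in $\mathcal U$ at time $T$ with positive probability. This probability is lower semicontinuous in the starting point, so it is bounded below. Hence any two laws at time $T+t_1$ overlap by a fixed amount. The transition operator $\Pi_\eps$ at this time is therefore a strict contraction on measures of mass zero. Existence, uniqueness and exponential convergence follow.

In case (T), the expansion of $\Pi_\eps$ in the number of tumbles is an entire series in $1/\eps$, convergent in operator norm. Analyticity near $\eps_0$ follows from
$m_\eps=m_{\eps_0}+(I-\Pi_\eps)^{-1}(\Pi_\eps m_{\eps_0}-m_{\eps_0})$, where the inverse is taken on measures of mass zero.
\end{proof}

\section{The boundary layer at a flat wall}\label{sec:flat}

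In this section $\eps=1$, the wall has a fixed outer normal $e$, $\mu=u\cdot e$, and $y\ge0$ is the distance to the wall. We write
\[
A=-\mu\,\pt_y+Q,\qquad \cG=\{y=0,\ \mu=0\},\qquad \int_+=\int_{\{\mu>0\}}\mathrm du .
\]
We call $\cG$ the grazing set.

\subsection{The Milne problem and its primitive}

We solve the Milne problem probabilistically, as in \cite{BLP}. Let $\mu_t=U_t\cdot e$ and $Y_t=y-\int_0^t\mu_r\dd r$, and let $\tau$ be the first time at which $Y=0$. For data $g\in C^\infty(\Sp)$ and $s\in C_c^\infty([0,\infty)\times\Sp)$, set
\[
\Phi(y,u)=\E_{y,u}\Big[g(U_\tau)+\int_0^\tau\pt_ys(Y_t,U_t)\dd t\Big],\qquad y>0 .
\]

\begin{proposition}\label{prop:milne}
The time $\tau$ is a.s.\ finite. The function $\Phi$ is continuous and solves $A\Phi=-\pt_ys$. It tends to $g(u)$ as $y\to0$ when $\mu>0$, and $|\Phi-c|\le Ce^{-\gamma y}$ for some $c\in\R$ and $\gamma>0$. The primitive
\[
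\chi(y,u)=-\int_y^\infty\big(\Phi(z,u)-c\big)\dd z
\]
is $C^1$ for $y>0$ in case (T), and $C^\infty$ for $y>0$ in case (D). It satisfies
\begin{equation}\label{chi}
A\chi=-s,\qquad |\chi|+|\pt_y\chi|+|\nabla_u\chi|\le Ce^{-\gamma y}.
\end{equation}
Both $\chi$ and $\nabla_u\chi$ extend continuously to $([0,\infty)\times\Sp)\setminus\cG$.
\end{proposition}

\begin{proof}
\textbf{Step I. Boundedness.} By Lemma \ref{lem:free}(a), from any point of a strip $\{y\le L\}$ the wall is reached within a fixed time with a fixed positive probability. By the strong Markov property, the expected time spent in this strip before $\tau$ is bounded uniformly in the starting point.

Since $A(y-\mu)=0$, the process $Y_t-\mu_t$ is a martingale. It is bounded below up to time $\tau$, so $Y$ is a.s.\ bounded on $[0,\tau)$. Therefore $\tau<\infty$ a.s., and $\Phi$ is bounded. If $\mu>0$, then $\PP_{y,u}(\tau>t)\to0$ as $y\to0$, for each $t>0$. The Markov property at a small time $t$ then gives $\Phi(y,u)\to g(u)$.

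\textbf{Step II. Decay.} For $y$ beyond the support of $s$, let $\omega(y)$ be the oscillation of $\Phi(y,\cdot)$. By the strong Markov property at the hitting time of level $y$, it is also the oscillation of $\Phi$ on $[y,\infty)\times\Sp$. Apply Lemma \ref{lem:free}(a) with a path of zero displacement, and then Lemma \ref{lem:free}(b). This gives $t_0,c_0>0$ such that any two laws of $(Y_{t_0},U_{t_0})$ started at the same level overlap by $c_0$. Since $|\dot Y|\le1$, we obtain $\omega(y+t_0)\le(1-c_0)\,\omega(y)$. Hence $|\Phi-c|\le Ce^{-\gamma y}$. Put $f=\Phi-c=\pt_y\chi$.

\textbf{Step III. Regularity in case (D).} By the Markov property at small times, $A\Phi=-\pt_ys$ in the sense of distributions on $\{y>0\}$. As $\mu^2+|\nabla_u\mu|^2=1$, H\"ormander's theorem shows that $\Phi$ is smooth there. Integration from $y$ to $\infty$ gives $Q\chi=\mu f-s$. By elliptic regularity on $\Sp$, $\chi$ is smooth for $y>0$ and $\|\chi(y,\cdot)\|_{C^{1,1/2}}\le Ce^{-\gamma y}$. Since $\chi$ is Lipschitz in $y$, interpolation shows that $\nabla_u\chi$ is continuous up to $y=0$.

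\textbf{Step IV. Regularity in case (T).} We may assume $\gamma<k$. Define
\[
V=K\chi+s/k\quad\text{for }y\ge0,\qquad V(y,u)=V(0,u)+y\,(g(u)-c)\quad\text{for }y<0 .
\]
Conditioning on the first tumble gives the first formula below, and integrating it in $y$ gives the second:
\begin{equation}\label{duh}
f(y,u)=\int_0^\infty ke^{-kt}\,\pt_yV(y-\mu t,u)\dd t,\qquad
\chi(y,u)=\int_0^\infty ke^{-kt}\,V(y-\mu t,u)\dd t .
\end{equation}
The first shows that $f(\cdot,u)$ is Lipschitz for each $u$ with $\mu\ne0$. By dominated convergence $Kf$ is continuous in $y$, and it is uniformly Lipschitz in $u$. Also, $y\mapsto K\chi(y,\cdot)$ is Lipschitz with values in $C^1(\Sp)$. Thus $V$ is continuous, is $C^1$ for $y\neq0$, and satisfies $|V|+|\pt_yV|+|\nabla_uV|\le Ce^{-\gamma y}$ on $\R\times\Sp$.

If $(y,u)\notin\cG$, then $y-\mu t\ne0$ for a.e.\ $t$. We may therefore differentiate under the integral:
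\[
\nabla_u\chi(y,u)=\int_0^\infty ke^{-kt}\,\big(\nabla_uV-t\,\pt_yV\,\nabla_u\mu\big)(y-\mu t,u)\dd t .
\]
By dominated convergence, $\nabla_u\chi$ and $f$ are continuous off $\cG$ and bounded by $Ce^{-\gamma y}$. An integration by parts in \eqref{duh} gives $\mu f=kV-k\chi$, which is $A\chi=-s$. Differentiating this in $y$ gives $A\Phi=-\pt_ys$ for $\mu\ne0$.
\end{proof}

\subsection{The steady state of the flat wall}

Let $\Phi_*,\chi_*$ correspond to the data $g=\mu$, $s=0$, and let $a$ be the limit of $\Phi_*$ at infinity. Put
\[
W(y,u)=y+\mu+\Phi_*(y,-u),\qquad\text{so that}\qquad \mu\,\pt_yW+QW=0 .
\]
Let $\tau_L$ be the hitting time of level $L>y$. Optional stopping of $Y_t-\mu_t$ at $\min(\tau,\tau_L)$ gives
$W(y,-u)=\lim_{L\to\infty}L\,\PP_{y,u}(\tau_L<\tau)$.
Hence $W$ is non-negative and non-decreasing in $y$. Its limit $w(u)$ at $y=0$ vanishes for $\mu<0$. Since $\mu_\tau\in[0,1]$, we have
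\begin{equation}\label{w}
w=\mu+r\quad\text{for }\mu>0,\qquad r(u)=\lim_{y\to0}\E_{y,-u}[\mu_\tau]\in[0,1].
\end{equation}
We define positive measures on $[0,\infty)\times\Sp$ and on $\Sp$ by
\[
M_0([0,y]\times\mathrm du)=W(y,u)\dd u,\qquad P_0=d\,\mu\,w(u)\dd u .
\]
They will turn out to be the steady state of the flat wall and its normalized pressure. Their expression through an exit problem is an instance of the duality between hard and absorbing walls; see \cite{GT,AdP,BGK} for active particles. Both measures are invariant under the orthogonal maps fixing $e$. Moreover $M_0(\cG)=0$, and $M_0(s)=-\iint W\,\pt_ys\dd y\dd u$ when $s$ and $\pt_ys$ decay exponentially.

\begin{lemma}\label{lem:green}
Let $G$ be a function on $(0,\infty)\times\Sp$ that is smooth in case (D), and continuous and $C^1$ in $y$ for $\mu\ne0$ in case (T). Suppose that $|G-c|+|AG|\le Ce^{-\gamma y}$, and that $G(y,u)\to g(u)$ as $y\to0$ for $\mu>0$. Then
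\begin{equation}\label{green}
c=P_0(g)-d\iint W\,AG\dd y\dd u .
\end{equation}
In particular $P_0(1)=1$, and the constant in Proposition \ref{prop:milne} is $c=P_0(g)-d\,M_0(s)$.
\end{lemma}

\begin{proof}
Since $Q$ is symmetric, $\frac{\mathrm d}{\mathrm dy}\int\mu GW\dd u=-\int W\,AG\dd u$. As $y\to\infty$, $W-(y+\mu+a)$ is exponentially small, so $\int\mu GW\dd u\to c/d$. As $y\to0$, this integral tends to $\int_+\mu gw$ by dominated convergence. This proves \eqref{green}. Then take $G=1$ and $G=\Phi$.
\end{proof}

We can now define the constants of the expansion. They depend only on $Q$ and $d$:
\begin{gather}
a=P_0(\mu)>0,\qquad a_2=P_0(\mu^2),\qquad \theta=-\frac d{d-1}\,M_0(e\cdot\nabla_u\chi_*),\label{const1}\\
q=\frac{d\,a_2-1}{(d-1)\lambda_2},\qquad b=\frac1{\lambda_2}\Big(\frac3{d+2}-a_2\Big),\qquad \Lambda=2q-a^2-\theta .\label{const2}
\end{gather}
The number $a$ is the extrapolation length of the Milne problem.

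\section{The limit of small persistence length}\label{sec:limit}

Let $h$ be given by \eqref{hdef}, which is solvable because $\int_\Gamma\Delta_\Gamma H=0$. Put
\[
\bar\rho_\eps=\Big(|\Omega|+\eps a|\Gamma|+\eps^2(q-\Lambda)\int_\Gamma H\Big)^{-1},\qquad \rho_0=\frac1{|\Omega|}.
\]

\begin{theorem}[Curvature laws]\label{thm:main}
Let Assumption \ref{ass} hold. For all $F\in C^\infty(\Ob)$, $G\in C^\infty(\Gamma)$ and $B\in C^\infty(\Ob;\R^d)$, as $\eps\to0$,
\begin{subequations}\label{exp}
\begin{align}
\rho_\eps(F)&=\bar\rho_\eps\Big[\int_\Omega(1+\eps^2\Lambda h)F+\eps\int_\Gamma\big(a+\eps(q-\Lambda)H\big)F-\eps^2b\int_\Gamma\pt_\nu F\Big]+o(\eps^2),\label{exprho}\\
p_\eps(G)&=\bar\rho_\eps\int_\Gamma\Big[1+\eps aH+\eps^2\big(\Lambda(h-H^2)+q\cR\big)\Big]G+o(\eps^2),\label{expp}\\
j_\eps(B)&=\bar\rho_\eps\,\eps^2\Lambda\Big[\int_\Gamma\nabla_\Gamma H\cdot B-\int_\Omega\nabla h\cdot B\Big]+o(\eps^2).\label{expj}
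\end{align}
\end{subequations}
Moreover, $\eps^{-1}m_{\eps,\Gamma}$ converges weakly to the measure on $\Gamma\times\Sp$ with density $\rho_0w$, where $w$ is taken with $e=\nu(x)$.
\end{theorem}

By \eqref{exprho}, the mass aggregated per unit area of wall, in excess of the bulk density, is $\eps\bar\rho_\eps\big(a+\eps(q-\Lambda)H\big)$. This counts the cells in contact with the wall together with those in the boundary layer. The same is true of the wall current in \eqref{expj}.

\begin{proof}
Only the stationary equation \eqref{stat} is used. There are four steps:
\begin{enumerate}
\item[I.] interior test functions give a priori bounds and the leading order;
\item[II.] boundary layer test functions identify the limit of the layer;
\item[III.] the same test functions give the mean orientation on the wall to order $\eps$;
\item[IV.] these results are inserted in the identity of Step I.
\end{enumerate}

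\textbf{Step I.} For a smooth vector field $B$, put $F=\dv B$, and put $N=B\cdot\nu$ near $\Gamma$. Define
\[
\psi_1=u\cdot B,\qquad \psi_2=\lambda_2^{-1}\big(u\cdot\nabla\psi_1-F/d\big),\qquad \psi_3=(-Q)^{-1}(u\cdot\nabla\psi_2).
\]
In the variable $u$, $\psi_2$ is a spherical harmonic of degree two and $u\cdot\nabla\psi_2$ is an odd polynomial. So $\psi_3$ is well defined as an odd polynomial. For $n=2,3$, the function $\Psi_n=\sum_{i=1}^n\eps^i\psi_i$ satisfies $\cL\Psi_n=-u\cdot B+\eps F/d+\eps^nu\cdot\nabla\psi_n$. By \eqref{stat},
\begin{equation}\label{hilbert}
\rho_\eps(F)-j_\eps(B)+d\,\eps^{n-1}m_\eps(u\cdot\nabla\psi_n)=P_\eps(N+\pt_\nu\Psi_n),\qquad n=2,3 .
\end{equation}
In this step we take $n=2$ and let $B$ be a gradient, so that $j_\eps(B)=0$.

For $B=-\nabla\delta$ we have $N=1$, and \eqref{hilbert} gives $P_\eps(1)\le C$ for small $\eps$.

Next take $B=\nabla(\ell^2e^{-\delta/\ell})$ with $\ell=\eps/\gamma\le1$ and $\gamma\le1$. Since $|\nabla\delta|=1$ near $\Gamma$,
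\[
F\ge e^{-\delta/\ell}-C\ell,\qquad \eps|\nabla\psi_2|\le C\gamma\,e^{-\delta/\ell},\qquad |N+\pt_\nu\Psi_2|\le C\ell\ \text{ on }\Gamma,
\]
with $C$ independent of $\gamma$ and $\eps$. For $\gamma$ small enough, and therefore for every $\gamma>0$, we obtain
\begin{equation}\label{layer}
m_\eps\big(e^{-\gamma\delta/\eps}\big)\le C_\gamma\,\eps .
\end{equation}

Let $(m,p)$ be a weak limit point of $(m_\eps,p_\eps)$. Multiplying \eqref{stat} by $\eps^2$ gives $m(Q\psi)=0$ for all smooth $\psi$, so $m=\rho\otimes\mathrm du$. By \eqref{hilbert}, $\rho(\Delta\varphi)=p(\pt_\nu\varphi)$ for all smooth $\varphi$. The Neumann problem is solvable for all compatible smooth data. Taking first $\pt_\nu\varphi=0$ shows that $\rho$ is uniform, and then $p$ is determined. Thus
\begin{equation}\label{zero}
m_\eps\rightharpoonup\rho_0\dd x\dd u,\qquad p_\eps\rightharpoonup\rho_0\dd x',
\end{equation}
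where $\mathrm dx'$ is the surface measure of $\Gamma$.

\textbf{Step II.} Let $\zeta\ge0$ be a smooth cut-off, equal to one near $\Gamma$ and supported in a tubular neighbourhood of $\Gamma$. Let $M_\eps$ be the image of $\eps^{-1}\zeta m_\eps$ under
\[
(x,u)\mapsto(x',y,u),\qquad y=\delta(x)/\eps .
\]
By \eqref{layer}, $M_\eps(e^{-\gamma y})\le C_\gamma$ for all $\gamma>0$. We write $M_{x'},P_{x'}$ for the measures $M_0,P_0$ with $e=\nu(x')$. The set $\{y=0,\ u\cdot\nu(x')=0\}$ is again denoted by $\cG$.

Consider a function
\begin{equation}\label{Theta}
\Theta(x',y,u)=\beta(x')\,\chi\big(y,R(x')u\big),
\end{equation}
or a finite sum of such functions. Here $\chi$ is given by Proposition \ref{prop:milne}, $\beta$ is smooth and supported in a small patch of $\Gamma$, and $R(x')\in O(d)$ is smooth on this patch, with $R(x')\nu(x')=e$. For $\eta>0$, the function $\psi=\eps\zeta(x)\,\Theta(x',\delta(x)/\eps+\eta,u)$ is admissible in \eqref{stat}. We have $u\cdot\nabla\delta=-\mu$, $\pt_\nu x'=0$ and $(u\cdot\nabla)x'=u_\tau+O(\delta)$. Using \eqref{chi} and \eqref{layer}, we find, uniformly in $\eta$,
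\begin{equation}\label{bl}
-P_\eps\big(\pt_y\Theta|_{y=\eta}\big)=d\,M_\eps(A\Theta)+d\,\eps\,M_\eps\big(u_\tau\cdot\nabla_{x'}\Theta\big)+O(\eps^2).
\end{equation}
On the right the integrands are evaluated at $y+\eta$, and $\nabla_{x'}$ is taken at fixed $(y,u)$. The bound on $\nabla_u\chi$ in \eqref{chi} gives $|\nabla_{x'}\Theta|\le Ce^{-\gamma y}$. So the second term on the right is $O(\eps)$.

The measure $P_\eps$ is carried by $\{\mu>0\}$, where $\pt_y\chi\to g-c$ boundedly as $y\to0$. Letting $\eta\to0$ in \eqref{bl}, we get
\[
P_\eps\big(\beta\,g(Ru)\big)-d\,M_\eps\big(\beta\,s(y,Ru)\big)=c\,p_\eps(\beta)+O(\eps),\qquad c=P_0(g)-d\,M_0(s).
\]
Take first $s=0$ and then $g=0$. With \eqref{zero}, this gives
\begin{equation}\label{limits}
P_\eps\rightharpoonup\rho_0\,P_{x'}\dd x',\qquad M_\eps(\phi)\to\rho_0\int_\Gamma M_{x'}(\phi)\dd x'
\end{equation}
for continuous $\phi$ with compact support. The limit gives no mass to $\cG$, and $M_\eps(e^{-\gamma y/2})$ is bounded. So the second limit extends to all Borel functions $\phi$ that are continuous off $\cG$ and satisfy $|\phi|\le Ce^{-\gamma y}$. In particular $M_\eps(\cG)\to0$.

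The last assertion of the theorem follows. Indeed, $\eps^{-1}m_{\eps,\Gamma}=(d\,\mu)^{-1}P_\eps$ on $\{\mu>0\}$, and by \eqref{limits} the upper limit of $M_\eps(\{y=0,\ |\mu|\le\eta\})$ tends to zero with $\eta$.

\textbf{Step III.} We claim that, for every $\beta\in C^\infty(\Gamma)$ and every smooth \emph{tangent} field $B$ on $\Gamma$,
\begin{equation}\label{first}
P_\eps(\beta\mu)=a\,p_\eps(\beta)+\eps\rho_0\theta\int_\Gamma\beta H+o(\eps),\qquad P_\eps(B\cdot u)=o(\eps).
\end{equation}
When $s=0$ we have $A\Theta=0$. Let $\eta\to0$ in \eqref{bl}, and use \eqref{limits} and $M_\eps(\cG)\to0$. This gives
\begin{equation}\label{bl2}
P_\eps\big(\pt_y\Theta|_{y=0+}\big)=-d\,\eps\rho_0\int_\Gamma M_{x'}\big(u_\tau\cdot\nabla_{x'}\Theta\big)\dd x'+o(\eps).
\end{equation}
By the symmetry of $M_{x'}$, terms odd in $u_\tau$ integrate to zero. Likewise $u_\tau\otimes u_\tau$, multiplied by a function of $(y,\mu)$, may be replaced by $\frac{1-\mu^2}{d-1}$ times the tangential projection. The poles $\mu=\pm1$ have $M_{x'}$-measure zero and may be ignored.

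The function $\chi_*$ depends only on $(y,\mu)$. By a partition of unity, $\Theta=\beta(x')\chi_*(y,u\cdot\nu(x'))$ is a sum of functions \eqref{Theta}. For $\mu>0$ it satisfies $\pt_y\Theta|_{y=0+}=\beta(\mu-a)$, and
\[
u_\tau\cdot\nabla_{x'}\Theta=\chi_*\,u_\tau\cdot\nabla_\Gamma\beta+\beta\,\pt_\mu\chi_*\;u_\tau\cdot Su_\tau .
\]
The first term is odd. Since $(1-\mu^2)\pt_\mu\chi_*=\nu\cdot\nabla_u\chi_*$, the second has integral $-\beta H\theta/d$ against $M_{x'}$. This proves the first formula in \eqref{first}.

For a vector $B\perp e$, the data $g=B\cdot u$, $s=0$ give $c=0$. By linearity in $B$ and symmetry, the primitive has the form $\chi_1(y,\mu)\,B\cdot u$. Hence $\Theta=\chi_1(y,u\cdot\nu(x'))\,B(x')\cdot u$ is a sum of functions \eqref{Theta}, with $\pt_y\Theta|_{y=0+}=B\cdot u$ for $\mu>0$. We have
\[
u_\tau\cdot\nabla_{x'}\Theta=\pt_\mu\chi_1\,(u_\tau\cdot Su_\tau)(B\cdot u_\tau)+\chi_1\,\mu\,\nu\cdot(u_\tau\cdot\nabla)B+\chi_1\,u_\tau\cdot(u_\tau\cdot\nabla)B .
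\]
The first two terms are odd. The third integrates to a constant multiple of $\dv_\Gamma B$, whose integral over $\Gamma$ is zero. This proves \eqref{first}.

\textbf{Step IV.} We return to \eqref{hilbert}, now with $n=3$ and an arbitrary smooth $B$. Normal derivatives are written as subscripts. Recall that $\nu$ is constant along normal lines. We expand three terms.

First, $Q$ is symmetric and $Qu=-u$. The second and fourth moments of $\mathrm du$ therefore give
\[
d\int u\cdot\nabla\psi_3\dd u=d\int(u\cdot\nabla)^2\psi_2\dd u=b_0\,\Delta F,\qquad b_0=\frac1{\lambda_2}\Big(\frac3{d+2}-\frac1d\Big).
\]
By \eqref{zero}, $d\,m_\eps(u\cdot\nabla\psi_3)\to\rho_0b_0\int_\Gamma F_\nu$.

Second, $\pt_\nu\psi_1=\mu N_\nu+u\cdot(\pt_\nu B)_\tau$. By \eqref{first},
\[
P_\eps(\pt_\nu\psi_1)=a\,p_\eps(N_\nu)+\eps\rho_0\theta\int_\Gamma HN_\nu+o(\eps).
\]

Third, $P_{x'}(u\otimes u-I/d)=\lambda_2q\,(\nu\otimes\nu-I/d)$ by symmetry and \eqref{const2}. By \eqref{limits},
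\[
P_\eps(\pt_\nu\psi_2)\to\rho_0\,q\int_\Gamma\big(N_{\nu\nu}-F_\nu/d\big).
\]

To remove $N_{\nu\nu}$, observe that on $\Gamma$ and on each nearby parallel surface,
\begin{equation}\label{div}
F-HN-N_\nu=\dv_\Gamma B_\tau .
\end{equation}
The left side therefore has zero integral on each of these surfaces. We differentiate this fact in the normal direction. The area element has logarithmic derivative $H$, and $\pt_\nu H=-|S|^2$, so
\[
\int_\Gamma N_{\nu\nu}=\int_\Gamma\big(F_\nu+HF-2HN_\nu-\cR N\big).
\]
Finally $b=b_0-q(1-1/d)$ and $\theta-2q=-(\Lambda+a^2)$. Thus \eqref{hilbert} becomes
\begin{gather}
\rho_\eps(F)-j_\eps(B)-p_\eps(N+\eps aN_\nu)=\eps^2\rho_0\,\mathcal I(B)+o(\eps^2),\label{master}\\
\mathcal I(B)=\int_\Gamma\big[-(\Lambda+a^2)HN_\nu+qHF-q\cR N-bF_\nu\big].\notag
\end{gather}

The right-hand sides of \eqref{exp} also satisfy \eqref{master}. To see this, insert them and divide by $\bar\rho_\eps$. The terms of order $1$ cancel by the divergence theorem, and those of order $\eps$ cancel by \eqref{div}. The coefficient of $\eps^2$ is
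\[
\mathcal I(B)+\Lambda\Big[\int_\Omega(hF+\nabla h\cdot B)-\int_\Gamma hN\Big]-\Lambda\int_\Gamma\big[\nabla_\Gamma H\cdot B+H(F-HN-N_\nu)\big].
\]
The last two terms vanish, again by the divergence theorem and \eqref{div}.

Let $E_\rho,E_p,E_j$ be the remainders in \eqref{exp}, regarded as linear functionals. We have shown that, for every smooth $B$,
\begin{equation}\label{err}
E_\rho(\dv B)-E_j(B)-E_p(N)=\eps a\,E_p(N_\nu)+o(\eps^2).
\end{equation}
We also have $E_\rho(1)=0$ by the choice of $\bar\rho_\eps$, and $E_j(\nabla\varphi)=0$ by \eqref{hdef}.

Given $G\in C^\infty(\Gamma)$, choose $\varphi$ with $\pt_\nu\varphi=G$ and $\Delta\varphi$ constant. With $B=\nabla\varphi$, \eqref{err} reads
\[
E_p(G)=-\eps a\,E_p(\varphi_{\nu\nu})+o(\eps^2).
\]
By \eqref{zero}, $E_p$ is $o(1)$ on every smooth function. The last formula shows that it is then $o(\eps)$ on every smooth function, and hence $o(\eps^2)$. This is \eqref{expp}. Every smooth $F$ is the Laplacian of a smooth $\varphi$, so \eqref{err} with $B=\nabla\varphi$ gives \eqref{exprho}. Then \eqref{err} with general $B$ gives \eqref{expj}.
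\end{proof}

\begin{remark}
The opposite regime is elementary. With $\psi=u\cdot x$, \eqref{stat} gives $m_{\eps,\Gamma}(\mu^2)=1-\eps^{-1}m_\eps(u\cdot x)$. As $\eps\to\infty$, every limit point of $m_\eps$ is therefore carried by $\{x\in\Gamma,\ u=\nu(x)\}$, and its $u$-marginal is uniform. If $\Omega$ is strictly convex, $\rho_\eps$ thus converges to the normalized Gauss curvature measure of $\Gamma$, as predicted in \cite{FBH,FBH2}.
\end{remark}

\section{Reversal of the current between the CRTM and the CFPM}\label{sec:sign}

\subsection{The sign of $\Lambda$}

We join uniform tumbles to rotational diffusion by a family $Q_\alpha$, $0\le\alpha\le1$. Let $K_0f=\int f\dd u$, and set
\[
K_\alpha=\Big(I-\frac{1-\alpha}{\alpha(d-1)}\Delta_u\Big)^{-1}\ \ (0<\alpha<1),\qquad
Q_\alpha=\frac{K_\alpha-I}{1-\alpha}\ \ (0\le\alpha<1),\qquad Q_1=\frac{\Delta_u}{d-1}.
\]
A tumble with law $K_\alpha$ is the outcome of rotational diffusion run for an exponential time. Its mean cosine is $\alpha$, and $\alpha\to1$ is a limit of frequent, forward peaked tumbles of the kind studied in \cite{FLPT}. By elliptic regularity, $K_\alpha$ maps $L^\infty$ to $C^1$ and Lipschitz functions to $C^{2,1/2}$, and $\Delta_uK_\alpha$ is bounded on $L^\infty$. So Assumption \ref{ass} holds. Testing on spherical harmonics gives, for all $\alpha\in[0,1]$,
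\begin{equation}\label{family}
\Delta_u=\big(\alpha(d-1)-(1-\alpha)\Delta_u\big)Q_\alpha,\qquad \frac1{\lambda_2}=\frac{\alpha(d-1)}{2d}+1-\alpha .
\end{equation}

\begin{theorem}[Current reversal]\label{thm:sign}
Let $d\ge2$ and $Q=Q_\alpha$. Then
\begin{equation}\label{Lambda}
q-\Lambda=\frac{a^2}2+\frac\alpha{2d}>0,\qquad
\Lambda=\alpha\Big[\frac{a_2-a^2}2-\frac1d\Big]+(1-\alpha)\Big[\frac{d\,a_2-1}{d-1}-\frac{a^2}2\Big].
\end{equation}
For uniform tumbles, $\alpha=0$,
\begin{equation}\label{Lambda0}
\Lambda=\frac1{2(d-1)}\Big(a^2+\frac{d-4}{d+2}\Big)>0 .
\end{equation}
For $\frac{3d-2}{3d+4}<\alpha\le1$, and in particular for rotational diffusion, $\Lambda<0$.
\end{theorem}

Thus, throughout the family, the pressure and the aggregated mass both increase with the mean curvature. The wall current runs towards larger $H$ for uniform tumbles. It runs towards smaller $H$ for rotational diffusion, and in the plane it already does so for $\alpha>2/5$.

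\begin{proof}
We write $\chi=\chi_*$ and $f=\pt_y\chi=\Phi_*-a$, so that $Q\chi=\mu f$.

\textbf{Step I. A commutator identity.} Let $\chi^\eta(y,u)=\int\chi(y+\eta z,u)\,\kappa(z)\dd z$, where $\kappa\in C_c^\infty(1,2)$ is a probability density. Put $f^\eta=\pt_y\chi^\eta$. Then $A\chi^\eta=Af^\eta=0$.

The function $\chi^\eta$ and its $y$-derivatives are $C^2$ on $[0,\infty)\times\Sp$. They decay exponentially, and so do their gradients and Laplacians in $u$. For $\alpha=1$ this follows from Proposition \ref{prop:milne} and the equation. For $\alpha<1$, $\chi$ is Lipschitz in $u$, so the function $V$ in \eqref{duh} satisfies $\|V(y,\cdot)\|_{C^{2,1/2}}\le Ce^{-\gamma y}$. Formula \eqref{duh} holds for $\chi^\eta$ with $V$ replaced by its mollification in $y$, and it can be differentiated under the integral.

Since $Q$ commutes with $\Delta_u$,
\[
A(\Delta_u\chi^\eta)=\Delta_u(\mu f^\eta)-\mu\Delta_uf^\eta=2\,e\cdot\nabla_uf^\eta-(d-1)\mu f^\eta,\qquad A(yf^\eta)=-\mu f^\eta .
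\]
Hence $G=\Delta_u\chi^\eta-(d-1)\,yf^\eta$ satisfies $AG=2\,\pt_y(e\cdot\nabla_u\chi^\eta)$ and tends to zero at infinity. Lemma \ref{lem:green} gives $P_0\big(\Delta_u\chi^\eta(0,\cdot)\big)=-2d\,M_0(e\cdot\nabla_u\chi^\eta)$. As $M_0(\cG)=0$, dominated convergence yields
\begin{equation}\label{thetaid}
2(d-1)\,\theta=\lim_{\eta\to0}P_0\big(\Delta_u\chi^\eta(0,\cdot)\big).
\end{equation}

\textbf{Step II. The value of $\theta$.} By \eqref{family},
\[
\Delta_u\chi=\alpha(d-1)\,\mu f-(1-\alpha)\,\Delta_u(\mu f).
\]
On $\{\mu>0\}$, $\mu f$ tends boundedly to $\mu^2-a\mu$ as $y\to0$. If $\alpha<1$ and $\mu>0$, \eqref{duh} reads
\[
\mu f(y,u)=(\mu^2-a\mu)\,e^{-ky/\mu}+k\int_0^ye^{-k(y-z)/\mu}K_\alpha f(z,u)\dd z .
\]
The functions $K_\alpha f$, $\nabla_uK_\alpha f$ and $\Delta_uK_\alpha f$ are bounded. Also $|\pt_\mu^ie^{-kz/\mu}|\le C\mu^{-i}e^{-kz/(2\mu)}$ for $i\le2$. The Laplacian of the first term is therefore $O(1/\mu)$, and it tends to $\Delta_u(\mu^2-a\mu)$ as $y\to0$. The Laplacian of the second is $O\big(\min(1/\mu,\,y/\mu^2)\big)$.

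The density of $P_0$ is at most $2d\,\mu$, so dominated convergence applies in \eqref{thetaid}. With $\Delta_u\mu^2=2-2d\,\mu^2$ and $\Delta_u\mu=-(d-1)\mu$, we obtain
\[
\theta=\alpha\,\frac{a_2-a^2}2+(1-\alpha)\Big(\frac{d\,a_2-1}{d-1}-\frac{a^2}2\Big).
\]
By \eqref{const2} and \eqref{family},
\[
q=\alpha\Big(\frac{a_2}2-\frac1{2d}\Big)+(1-\alpha)\frac{d\,a_2-1}{d-1}.
\]
So $\theta=q-\frac{a^2}2+\frac\alpha{2d}$, and \eqref{Lambda} follows from $\Lambda=2q-a^2-\theta$.

\textbf{Step III. Bounds on $a$ and $a_2$.} For any data $(g,0)$, integrating the equation in \eqref{chi} over $\Sp$ gives $\int\mu\Phi\dd u=0$. Take $g=\mu^i$ and let $y\to0$. By Jensen's inequality, the function $r$ in \eqref{w} satisfies
\[
\int_+\mu\,r^i\le\int_+\mu^{i+1},\qquad i=2,3 .
\]
The case $i=3$ and H\"older's inequality give $\int_+\mu^3r\le\int_+\mu^4$. Hence
\begin{equation}\label{a2}
a_2=d\int_+\mu^3(\mu+r)\le2d\int_+\mu^4=\frac3{d+2}.
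\end{equation}
Next, $\mu w=\frac12w^2+\frac12(\mu^2-r^2)$ on $\{\mu>0\}$, and $\int_+\mu w=1/d$. The case $i=2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{a1}
a=d\int_+\mu^2w\ \ge\ \frac d2\int_+\mu w^2\ \ge\ \frac1{d\int|\mu|\dd u}\ \ge\ \frac1{\sqrt d}.
\end{equation}
Inserting \eqref{a2} and \eqref{a1} in \eqref{Lambda}, we find
\[
\Lambda\le\frac{(1-\alpha)(3d-2)-6\alpha}{2d(d+2)} .
\]
This is negative for $\alpha>\frac{3d-2}{3d+4}$.

\textbf{Step IV. Uniform tumbles.} Let $\alpha=0$ and $\bar f(y)=\int f\dd u$, so that $\mu\,\pt_yf=\bar f-f$. We use a quadratic integral of a type known in radiative transfer \cite{Rybicki}. Since $\int\mu f\dd u=0$,
\[
\frac{\mathrm d}{\mathrm dy}\int\mu^2f(y,u)f(y,-u)\dd u=\bar f\int\mu\big(f(y,-u)-f(y,u)\big)\dd u=0 .
\]
The integral on the left vanishes at infinity, hence for all $y$. Letting $y\to0$ gives $\int_+\mu^2(\mu-a)(w-\mu-a)=0$, that is,
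\[
a_2-a^2=d\int_+\mu^2(\mu^2-a^2)=\frac3{2(d+2)}-\frac{a^2}2 .
\]
Together with \eqref{Lambda}, this gives the formula in \eqref{Lambda0}. For $d\ge3$ its positivity follows from $a^2\ge1/d$. For $d=2$ we have $\int|\mu|\dd u=2/\pi$, so \eqref{a1} gives $a^2\ge\pi^2/16>1/2$.
\end{proof}

\subsection{Current-free containers and gears}

Let $\Gamma_1$ be a component of $\Gamma$, and let $\xi$ be the velocity field of a rigid motion. The quantity
\[
\mathcal F_\eps(\Gamma_1,\xi)=\frac\eps d\int_{\Gamma_1}\xi\cdot\nu\dd p_\eps
\]
is a component of the mean force on $\Gamma_1$ if $\xi$ is a translation, and of the mean torque if $\xi$ is a rotation.

\begin{corollary}\label{cor}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] As $\eps\to0$,
\[
\mathcal F_\eps(\Gamma_1,\xi)=\frac{\Lambda\,\eps^3}{d\,|\Omega|}\int_{\Gamma_1}(h-H^2)\,\xi\cdot\nu+o(\eps^3).
\]
\item[(ii)] There is a smooth planar obstacle in a circular container on which, for all small $\eps$, uniform tumbles and rotational diffusion produce non-zero mean torques of opposite signs.
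\item[(iii)] Suppose that $\Lambda\ne0$ and that some component of $\Gamma$ is not a sphere. Then $j_\eps\ne0$ for all small $\eps$. In case (T), each bounded interval contains only finitely many $\eps$ with $j_\eps=0$. In a ball, $j_\eps=0$ for every $\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The integrals over $\Gamma_1$ of $\xi\cdot\nu$, $H\,\xi\cdot\nu$ and $\cR\,\xi\cdot\nu$ are, up to sign, the first variations along $\xi$ of the enclosed volume, of the area and of $\int_{\Gamma_1}H$. They vanish for a rigid motion. Now apply \eqref{expp}.

(ii) The Appendix gives a domain for which the integral in (i) is not zero. This integral does not depend on $Q$, so Theorem \ref{thm:sign} gives the claim.

(iii) By Alexandrov's theorem \cite{Alexandrov}, a compact connected embedded hypersurface of constant mean curvature is a sphere. So $\nabla_\Gamma H\not\equiv0$, and the bracket in \eqref{expj} is non-zero for some $B$. Hence $j_\eps(B)\neq0$ for small $\eps$. In case (T), $j_\eps(B)$ is analytic in $\eps\in(0,\infty)$ by Theorem \ref{thm:conv}, so its zeros have no finite accumulation point.

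In a ball, uniqueness makes $j_\eps$ invariant under $O(d)$. The average of a smooth vector field over $O(d)$ is radial, hence a gradient, and $j_\eps$ vanishes on gradients.
\end{proof}

\section{Conclusion}\label{sec:concl}

For small persistence length, the steady states of the CRTM and the CFPM depend on the container through the curvatures of the wall and one harmonic function. The terms that produce currents, forces and torques all carry the same constant $\Lambda$. Its sign distinguishes uniform tumbles from rotational diffusion, so the direction of the ratchet effect cannot be read from the diffusion limit.

Our expansions hold against smooth test functions, and the cells in actual contact with the wall are separated from the rest of the layer only at leading order. We have also assumed that the law of reorientation is isotropic and is not changed by the wall, whereas \cite{FLPT} allows different kernels there. It would be interesting to know how wall torques affect $\Lambda$, and what replaces the expansion at corners.

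\appendix
\section{Appendix: a gear with non-zero torque}

Identify $\R^2$ with $\mathbb C$. For small $t>0$, the map
\[
z(\sigma)=\sigma\,(1+t\zeta+it\zeta^2),\qquad \zeta=\sigma^{-2},
\]
is univalent on $\{|\sigma|\ge1\}$. Let $\Gamma_1$ be the image of the unit circle, and let $\Omega$ be the region between $\Gamma_1$ and a large circle $\{|z|=L\}$. Let $\xi=iz$. We show that $\cT_L=\int_{\Gamma_1}(h-H^2)\,\xi\cdot\nu$ is positive when $t$ is small and $L$ is then taken large.

\paragraph{Reduction to an exterior problem.} Let $\omega_L$ be harmonic in $\Omega$ with $\pt_\nu\omega_L=\xi\cdot\nu$ on $\Gamma$. This datum vanishes on the outer circle. By Green's formula, \eqref{hdef} and \eqref{div},
\[
\cT_L=-\int_\Gamma H\big(\Delta_\Gamma\omega_L+H\pt_\nu\omega_L\big)=\int_{\Gamma_1}H\,\pt_\nu^2\omega_L .
\]
The outer circle contributes nothing, because $H$ is constant there. Put
\[
G(\sigma)=i\big((t+it^2)\zeta+it\zeta^2\big).
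\]
On $\Gamma_1$ we have $\im G=\frac12|z|^2+\text{const}$. By the Cauchy--Riemann equations, $\omega=-\re G$ satisfies $\pt_\nu\omega=\xi\cdot\nu$ on $\Gamma_1$. The harmonic function $\omega_L-\omega$ has Neumann data zero on $\Gamma_1$ and $O(L^{-3})$ on the outer circle. Its energy therefore tends to zero as $L\to\infty$, and so do its derivatives on $\Gamma_1$, by elliptic regularity. Thus $\cT_L\to\cT=\int_{\Gamma_1}H\,\pt_\nu^2\omega$.

\paragraph{Computation of $\cT$.} For $\sigma=e^{i\vartheta}$ we have $\nu=-\sigma z'/|z'|$ and $H\,|z'|=-\big(1+\re(\sigma z''/z')\big)$. Moreover $\pt_\nu^2\omega=-\re\big(\nu^2\,\mathrm d^2G/\mathrm dz^2\big)$. Hence
\[
\cT=\int_0^{2\pi}I_1I_2\dd\vartheta,\qquad I_1=\frac{1+\re(\sigma z''/z')}{|z'|^2},\qquad I_2=\re\Big[\sigma^2\Big(G''-G'\frac{z''}{z'}\Big)\Big].
\]
The function $I_2$ has mean zero, since the expression in brackets is a power series in $\zeta$ without constant term. From $z'=1-t\zeta-3it\zeta^2$ we find
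\begin{align*}
I_1&=\text{const}+\re\big[(4t+24it^2)\,\zeta+(18it+6t^2)\,\zeta^2\big]+\dots,\\
I_2&=\re\big[(6it-6t^2)\,\zeta+(-20t+4it^2)\,\zeta^2\big]+\dots
\end{align*}
The omitted terms are $O(t^3)$, or are $O(t^2)$ and contain only $\zeta^3$ and $\zeta^4$. They contribute $O(t^4)$ to $\cT$. Therefore
\[
\cT=\pi\big[(144-24)+(72-120)\big]t^3+O(t^4)=72\pi t^3+O(t^4),
\]
which is positive for small $t>0$. For small $\eps$, the mean torque on this gear is counterclockwise for uniform tumbles and clockwise for rotational diffusion. \qed

\end{document}
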